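\documentclass[notitlepage,a4paper,10pt,twocolumn,pra,nofootinbib]{revtex4-2}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,dsfont}

\newcommand{\id}{\mathds{1}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\braket}[2]{\langle #1|#2\rangle}
\newcommand{\ketbra}[2]{|#1\rangle\!\langle #2|}
\newtheorem{observation}{Observation}
\newtheorem{lemma}[observation]{Lemma}

\begin{document}

\title{Optimal Size-Independent Convergence of Hierarchies\\
for the Geometric Measure of Entanglement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The entanglement of a pure multiparticle state can be quantified by its
largest overlap with a product state, known in multilinear algebra as the
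injective tensor norm. Weinbrenner \emph{et al.} obtained this number as the
limit of hierarchies acting on more and more copies of the system. The known
error bounds either grow with the size of the system or decay slowly with the
number of copies. Here, we determine the exact worst-case error of the
eigenvalue hierarchy. Its $k$-th level gives the geometric measure of
entanglement up to a factor $k/(k-1)$, for any number of particles and any
local dimensions, and a Bell pair attains this factor at every level. The
result has a counterpart for symmetric states and implies a tight bound for
the multi-copy product test. It also extends to positive operators, where it
amounts to a new de Finetti theorem: if a state $\rho$ has an extension to $k$
copies that is Bose-symmetric for each party, then $\rho\le\sigma+(4/k)\id$
for a fully separable state $\sigma$. Finally, we obtain bounds for mixed
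states whose accuracy is controlled by the rank alone.
\end{abstract}

\maketitle

\section{Introduction}

For two particles in a pure state, the Schmidt decomposition settles how much
entanglement is present. For more particles no such tool exists, and a
standard substitute is the geometric measure of
entanglement~\cite{shimony,wei}. For a pure state of $n$ particles it is
$E_G(\psi)=1-\Lambda^2(\psi)$, with
\begin{equation}
 \Lambda^2(\psi)=\max_{\ket{x}=\ket{x_1}\cdots\ket{x_n}}|\braket{x}{\psi}|^2 .
\end{equation}
The number $\Lambda$ is the injective norm of the coefficient tensor, and it
is hard to compute in general~\cite{harrow}.

Building on work of Friedland~\cite{friedland}, Weinbrenner, Rico,
Goodenough, Yu and G\"uhne~\cite{source} approximated $\Lambda^2$ by three
hierarchies $\mathfrak H_1,\mathfrak H_2,\mathfrak H_3$ and proved all of them
complete. For $\mathfrak H_1$ and local dimension $d$, their upper and lower
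bounds at level $k$ differ by the factor $\binom{k+d-1}{k}^{n/k}$, which is
close to one only for $k\gg nd$. The hierarchy $\mathfrak H_3$, an eigenvalue
problem based on symmetric extensions~\cite{dps}, performed best in their
numerical tests. For it they proved convergence, but gave no rate and no
converse bound.

Rates can be extracted from quantum de Finetti theorems. The standard ones
give an error $O(nd/k)$~\cite{ckmr,nop,lovitz}. Conditions on partial
transposes improve the dependence on $k$, but keep a dependence on $d$ and
require semidefinite programming~\cite{nop}. For two parties, Jeronimo, Wu and
Xu~\cite{jwx} recently proved the error $O(\sqrt d/k)$ in trace norm and the
dimension-free error $O(k^{-1/2})$ in Hilbert--Schmidt norm, both optimal for
these norms; see Refs.~\cite{bks,bh,miyamoto} for related estimates. Bao,
Helsen and Nguyen~\cite{bao} showed that $\mathfrak H_1$ converges uniformly in
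both $n$ and $d$, by grouping the particles at random and truncating the
marginals. Their result does not cover $\mathfrak H_3$.

In this paper we show that the worst-case relative error of $\mathfrak H_3$ at
level $k$ is exactly $1/k$, whatever the size of the system. Each level
therefore yields a two-sided bound on $E_G$. We derive from this a tight
size-independent bound for $\mathfrak H_1$. We then prove the rate $1/k$ for
all positive operators of bounded trace, where the best dimension-free rate
known to us was $k^{-1/2}$, and apply it to mixed states. All results are
analytical.

\section{The Hierarchies}

Let $\cH=\cH_1\otimes\dots\otimes\cH_n$ with $n\ge2$ and arbitrary finite
dimensions $d_1,\dots,d_n$. On $k$ copies of $\cH$, each party can apply the
projector $\Pi_k$ onto the symmetric subspace of its $k$ particles. We write
$P_k=\Pi_k^{\otimes n}$ and denote its range by
$\cS_k=\bigotimes_s\Sym^k(\cH_s)$. The hierarchies $\mathfrak H_1$ and
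$\mathfrak H_3$ of Ref.~\cite{source} bound $\Lambda^2$ from above by
$\Vert F_k\Vert^{2/k}$ and by $\xi_k$, where
\begin{align}
 \ket{F_k}&=P_k\ket{\psi}^{\otimes k},\\
 \xi_k&=\lambda_{\max}\big(P_k[\ketbra{\psi}{\psi}\otimes\id^{\otimes k-1}]P_k\big).
 \label{eq:xi}
\end{align}
We call a state on $\cH$ \emph{$k$-extendible} if it is the one-copy marginal
of a state supported on $\cS_k$. Note that all parties are extended. Then
$\xi_k$ is the largest fidelity of $\ket\psi$ with a $k$-extendible state. Our
main result is the following.

\begin{observation}\label{obs:main}
For any pure state and any $k\ge2$,
\begin{equation}
 1-\xi_k\;\le\;E_G(\psi)\;\le\;\frac{k}{k-1}\,(1-\xi_k).
 \label{eq:main}
\end{equation}
Both bounds converge monotonically to $E_G(\psi)$. The upper bound is an
equality for every $k$ if two particles are maximally entangled and the others
are in a product state.
\end{observation}

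In terms of the overlap, Eq.~\eqref{eq:main} reads
\begin{equation}
 \Lambda^2\le\xi_k\le\Lambda^2+\frac{1-\Lambda^2}{k}.
 \label{eq:overlap}
\end{equation}

The proof, given in Appendix~\ref{app:main}, compares each level with the next
one. Let us explain the idea for three particles. Take the optimal vector
$\ket\Phi\in\cS_k$ of level $k$ and add one more copy in the state $\ket\psi$.
Each party now tests whether its $k+1$ particles are in a symmetric state. If
$q_w$ is the probability that exactly $w$ of the tests fail, one finds the
identity
\begin{equation}
 \xi_k=q_0-\frac{q_1}{k}+\frac{q_2}{k^2}-\frac{q_3}{k^3}.
\end{equation}
The term of order $1/k$ would be too large to be summed over the levels, but
it has the favorable sign and can be dropped. The remaining failure terms
contribute at most $(1-q_0)/k^2$, and this stays true for any number of
parties. Since $q_0\le\xi_{k+1}$, we obtain
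\begin{equation}
 1-\xi_k\ge\Big(1-\frac1{k^2}\Big)(1-\xi_{k+1}).
 \label{eq:step}
\end{equation}
These factors telescope, $\prod_{j\ge k}(1-j^{-2})=(k-1)/k$.

The ingredients have a history. Symmetrizing an additional copy is the
mechanism of optimal cloning~\cite{werner}, and the outcomes of local symmetry
tests underlie the analyses of the product test~\cite{harrow,bao}. Products of
one-step spectral estimates appear in the study of the Kac walk~\cite{ccl} and
in tests for Gaussian states~\cite{iyer}. The new point is the one-sided
inequality~\eqref{eq:step}.

For a symmetric state $\ket\psi\in\Sym^n(\mathbb C^d)$, Ref.~\cite{source}
also considers the smaller problem
\begin{equation}
 \zeta_N=\lambda_{\max}\big(\Pi_N[\ketbra{\psi}{\psi}\otimes\id^{\otimes N-n}]\Pi_N\big)
\end{equation}
on $N$ particles in total. Here the same idea leads to the spectrum of the
Kneser graph, see Appendix~\ref{app:sym}.

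\begin{observation}\label{obs:sym}
For any symmetric pure state of $n$ particles and any $N>n$,
\begin{equation}
 1-\zeta_N\le E_G(\psi)\le\frac{N-1}{N-n}\,(1-\zeta_N).
 \label{eq:sym}
\end{equation}
For $n=2$ and even $N$, the upper bound is attained by
$\sum_{i=1}^r\ket{ii}/\sqrt r$.
\end{observation}

\section{Results}

Already the second level gives $E_G$ up to a factor of two. It has the simple
form
\begin{equation}
 \xi_2=\lambda_{\max}\Big(2^{-n}\sum_{S}\psi_S\otimes\id_{\bar S}\Big),
 \label{eq:level2}
\end{equation}
where the sum runs over all subsets $S$ of the particles and $\psi_S$ is the
reduced state on $S$.

Two examples show that neither side of Eq.~\eqref{eq:main} can be improved by
a constant factor. For a maximally entangled state of Schmidt rank $r$ one has
$\Lambda^2=1/r$ and $\xi_k=(k+r-1)/(rk)$, so the upper bound is exact. For the
$n$-qubit GHZ state, Eq.~\eqref{eq:level2} gives $\xi_2=1/2+2^{-n}$. Hence, for
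every $k\ge2$, the lower bound tends to $E_G=1/2$ as $n$ grows.

The matrix in Eq.~\eqref{eq:xi} has size $\prod_s\binom{k+d_s-1}{k}\le D^k$,
where $D=\dim\cH$. For qubits the size is $D^{\log_2(k+1)}$. A fixed
\emph{relative} accuracy in $E_G$ thus requires a single eigenvalue of a matrix
of size polynomial in $D$, even for very weakly entangled states. The upper
bound on $E_G$ does not need the exact eigenvalue, since any trial vector
bounds $\xi_k$ from below.

For strongly entangled states with $\Lambda^2\ll1/k$, Eq.~\eqref{eq:overlap}
does not fix $\Lambda^2$ to small relative error. There the dimension-dependent
bounds of Ref.~\cite{source} can be better.

\section{Relation to the product test}

In the $k$-copy product test, each party measures $\Pi_k$ on $k$ copies of a
state $\rho$. All tests succeed with probability $Z_k=\tr(P_k\rho^{\otimes k})$,
which equals $\Vert F_k\Vert^2$ for a pure state. The optimal bound on $Z_2$ for
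pure states is known~\cite{sw,bjw}, and the bipartite case was treated for
general $k$ in Ref.~\cite{she}. Let $M(X)=\max_x\bra{x}X\ket{x}$ denote the
maximum of an operator over product states. Since each $\xi_j$ bounds the ratio
of two consecutive norms $\Vert F_j\Vert^2$, Observation~\ref{obs:main} has the
following consequence (Appendix~\ref{app:first}).

\begin{observation}\label{obs:first}
For any pure or mixed state $\rho$, with $M=M(\rho)$,
\begin{equation}
 M^k\le Z_k\le\prod_{j=1}^k\Big(M+\frac{1-M}{j}\Big).
 \label{eq:first}
\end{equation}
The upper bound is attained by maximally entangled states of two particles.
With $H_k=\sum_{j\le k}1/j$, it implies
\begin{equation}
 M\le Z_k^{1/k}\le M+\frac{H_k}{k}(1-M).
 \label{eq:firstroot}
\end{equation}
\end{observation}

For pure states, Ref.~\cite{source} bounds $\Vert F_k\Vert^2/\Lambda^{2k}$ by
$\binom{k+d-1}{k}^{n}$. Equation~\eqref{eq:first} bounds it by
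$\binom{k+\Lambda^{-2}-1}{k}$, which contains neither $n$ nor $d$.
Equation~\eqref{eq:firstroot} is the uniform convergence proved in
Ref.~\cite{bao}, now with the optimal rate: a Bell pair has
$Z_k^{1/k}=(k+1)^{1/k}/2$, so the order $(\ln k)/k$ cannot be improved. In the
worst case, $\mathfrak H_3$ is therefore faster than $\mathfrak H_1$ by a
logarithmic factor.

\section{Application to Operators}

The construction of entanglement witnesses requires $M(X)$ for operators $X$
of higher rank. We define $\xi_k(X)$ by Eq.~\eqref{eq:xi} with $X$ in place of
$\ketbra\psi\psi$. Applying Eq.~\eqref{eq:overlap} to each eigenvector of $X$
is not enough, because different eigenvectors prefer different product states.

Instead, we measure half of the copies. The outcome selects one vector in the
range of $X$, and Observation~\ref{obs:main} is applied to this vector on the
remaining copies. Measuring some of the copies is a familiar step in de Finetti
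arguments~\cite{ckmr,chiribella,bh}. Here the measurement does not have to
locate a product state. It only has to reduce $X$ to rank one, and
Appendix~\ref{app:operators} shows that this costs $O(\tr X/k)$.

\begin{observation}\label{obs:operators}
For any $X\ge0$ and any $k\ge1$,
\begin{equation}
 M(X)\le\xi_k(X)\le M(X)+\frac2k\big(\Vert X\Vert+\tr X\big),
 \label{eq:operators}
\end{equation}
where $\Vert X\Vert$ is the operator norm.
\end{observation}

For instance, the largest overlap of a product state with an $r$-dimensional
subspace is found up to $2(r+1)/k$, independently of the surrounding space.
Positivity is essential. For indefinite operators of trace norm two, the error
can be of order $k^{-1/2}$ (Appendix~\ref{app:operators}).

\section{Generalization to mixed states}

By duality, Observation~\ref{obs:operators} is a statement about the set of
extendible states. The claims of this section are proved in
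Appendix~\ref{app:mixed}.

\begin{observation}\label{obs:definetti}
For every $k$-extendible state $\rho$ there is a fully separable state $\sigma$
with
\begin{equation}
 \rho\le\sigma+\frac4k\,\id .
 \label{eq:definetti}
\end{equation}
The constant $4$ cannot be replaced by a number below $1$.
\end{observation}

Operator inequalities that strengthen the trace-norm de Finetti theorem were
recently given in Ref.~\cite{ye}. Equation~\eqref{eq:definetti} is of a
different kind: the error is a multiple of the unnormalized identity, with a
coefficient independent of $n$ and of all dimensions. It still controls the
trace distance in terms of the eigenvalues $\lambda_i(\rho)$,
\begin{equation}
 \frac12\Vert\rho-\sigma\Vert_1\le\sum_i\min\Big\{\lambda_i(\rho),\frac4k\Big\}.
 \label{eq:trace}
\end{equation}
So a $k$-extendible state of rank $r$ lies within $4r/k$ of the fully separable
states, however many parties share it.

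The convex roof of the geometric measure satisfies
$E_G(\rho)=1-\max_\sigma F(\rho,\sigma)$, where $\sigma$ is fully separable and
$F(\rho,\sigma)=(\tr\sqrt{\sqrt\rho\,\sigma\sqrt\rho})^2$~\cite{streltsov}. Let
$f_k(\rho)$ be the largest fidelity of $\rho$ with a $k$-extendible state. This
is a semidefinite program of the type used in Ref.~\cite{philip}, and it reduces
to $\xi_k$ for pure states. For every state $\rho$ we find
\begin{equation}
 0\le\sqrt{f_k(\rho)}-\sqrt{1-E_G(\rho)}\le\frac{2\,\tr\sqrt\rho}{\sqrt k}.
 \label{eq:mixed}
\end{equation}
For rank $r$ one has $\tr\sqrt\rho\le\sqrt r$. A level of order
$r/\varepsilon^2$ therefore determines $E_G(\rho)$ up to $\varepsilon$.

\section{Discussion}

We showed that the accuracy of the eigenvalue hierarchy for the geometric
measure is set by its level alone, and we determined the optimal constant. The
size of the system enters the cost of a level, but not the number of levels
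needed. The same rate holds for positive operators of bounded trace.

Several questions remain. We have not treated the tree-based hierarchy
$\mathfrak H_2$. The best constant in Eq.~\eqref{eq:definetti} lies between $1$
and $4$. For mixed states, we do not know whether $f_k$ converges at the rate
$r/k$, as the pure case suggests. Finally, it would be interesting to see
whether conditions on partial transposes lead to a size-independent rate
$1/k^2$.

\onecolumngrid
\section*{APPENDIX}
\appendix

Appendix~\ref{app:main} proves the bound for $\mathfrak H_3$, and
Appendix~\ref{app:sym} its version for symmetric states.
Appendix~\ref{app:first} deduces the bound for $\mathfrak H_1$. Operators are
treated in Appendix~\ref{app:operators} and mixed states in
Appendix~\ref{app:mixed}.

\section{The third hierarchy $\mathfrak H_3$: proof of Observation~\ref{obs:main}}
\label{app:main}

\noindent{\bf Observation~\ref{obs:main}.} \emph{For a unit vector
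$\ket\psi\in\cH$ and $k\ge2$, put $L_k=1-\xi_k$ and $U_k=\frac{k}{k-1}(1-\xi_k)$.
Then $L_k\le L_{k+1}\le E_G(\psi)\le U_{k+1}\le U_k$, and both sequences converge
to $E_G(\psi)$. If two particles are maximally entangled and the others are in a
product state, then $U_k=E_G(\psi)$ for all $k\ge2$.}

\medskip
We begin with three elementary facts. First, let
$T_k\ket\Phi=P_k(\ket\psi\otimes\ket\Phi)$. The operator in Eq.~\eqref{eq:xi} is
$T_kT_k^\dagger$. Moreover $T_k=T_kP_{k-1}$, because $P_k(\id\otimes P_{k-1})=P_k$.
Hence
\begin{equation}
 \xi_k=\max_{\Phi\in\cS_{k-1},\ \Vert\Phi\Vert=1}
 \big\Vert P_k(\ket\psi\otimes\ket\Phi)\big\Vert^2 .
 \label{eq:dual}
\end{equation}
For $k=2$, expanding $P_2$ in swap operators gives
$T_2^\dagger T_2=2^{-n}\sum_S\psi_S\otimes\id_{\bar S}$, which is
Eq.~\eqref{eq:level2}.

Second, product states are $k$-extendible for all $k$, and tracing out one copy
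turns a state on $\cS_{k+1}$ into a state on $\cS_k$. Therefore
$\Lambda^2\le\xi_{k+1}\le\xi_k\le\xi_1=1$.

Third, $\xi_k\to\Lambda^2$. This was shown in Ref.~\cite{source}, and we include
a short argument. One has $P_k=D_k\int\ketbra xx^{\otimes k}dx$, where
$D_k=\dim\cS_k$ and the factors of the product vector $\ket x$ are independent
and Haar distributed~\cite{church}. For a unit vector $\ket\Phi\in\cS_{k-1}$,
\begin{equation}
 \big\Vert P_k(\ket\psi\otimes\ket\Phi)\big\Vert^2
 =D_k\int|\braket x\psi|^2\,|\braket{x^{\otimes k-1}}{\Phi}|^2\,dx
 \le\Lambda^2\frac{D_k}{D_{k-1}}
 =\Lambda^2\prod_{s=1}^n\Big(1+\frac{d_s-1}{k}\Big).
 \label{eq:complete}
\end{equation}
The right-hand side tends to $\Lambda^2$. We use only this limit, so the
dimensions will not appear in the final bound.

The central step is the following lemma.

\begin{lemma}\label{lem:step}
Let $\ket\psi\in\cH$ and $\ket\Phi\in\cS_k$ be unit vectors, and let $\rho$ be the
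one-copy marginal of $\ket\Phi$. With
$q_0=\Vert P_{k+1}(\ket\psi\otimes\ket\Phi)\Vert^2$, we have
\begin{equation}
 \bra\psi\rho\ket\psi\le q_0+\frac{1-q_0}{k^2}.
\end{equation}
\end{lemma}

\begin{proof}
Label the copies by $0,1,\dots,k$, with $\ket\psi$ in copy $0$, and put
$\ket\chi=\ket\psi\otimes\ket\Phi$. Let $V^{(s)}_{ij}$ exchange particle $s$ of
copy $i$ with particle $s$ of copy $j$, and define
\begin{equation}
 J_s=\frac1k\sum_{j=1}^kV^{(s)}_{0j},\qquad s=1,\dots,n.
\end{equation}
The $J_s$ act on different parties and therefore commute. They also commute with
all local permutations of the copies $1,\dots,k$, so they leave $\cH\otimes\cS_k$
invariant. We compute the expectation of their product in two ways.

The product $\prod_sJ_s$ is the average of the operators $\prod_sV^{(s)}_{0j_s}$
over $(j_1,\dots,j_n)\in\{1,\dots,k\}^n$. The unitary $\prod_sV^{(s)}_{1j_s}$,
with $V^{(s)}_{11}=\id$, fixes $\ket\chi$. It conjugates $\prod_sV^{(s)}_{0j_s}$
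into $\prod_sV^{(s)}_{01}$, the swap of the complete copies $0$ and $1$. All terms
of the average thus have the same expectation, and
\begin{equation}
 \bra\chi\prod_sJ_s\ket\chi=\tr\big(\ketbra\psi\psi\,\rho\big)=\bra\psi\rho\ket\psi .
\end{equation}

On the other hand, the identity and the transpositions $(0\,j)$ represent the
cosets of $S_k$ in $S_{k+1}$. On $\cH\otimes\cS_k$, the symmetric projector of
party $s$ on all $k+1$ copies is therefore $\Pi^{(s)}_{k+1}=(\id+kJ_s)/(k+1)$.
Equivalently,
\begin{equation}
 J_s=\Pi^{(s)}_{k+1}-\frac1k\big(\id-\Pi^{(s)}_{k+1}\big).
\end{equation}
On the subspace where exactly $w$ of the commuting projectors $\Pi^{(s)}_{k+1}$
vanish, $\prod_sJ_s$ acts as $(-1/k)^w$. Let $q_w$ be the weight of $\ket\chi$ in
this subspace. For $w=0$ the subspace is $\cS_{k+1}$, in agreement with the
definition of $q_0$. Since $(-1/k)^w\le1/k^2$ for every $w\ge1$,
\begin{equation}
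 \bra\psi\rho\ket\psi=\sum_{w=0}^nq_w\Big(-\frac1k\Big)^w\le q_0+\frac{1-q_0}{k^2}.
 \qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of Observation~\ref{obs:main}]
Choose $\ket\Phi\in\cS_k$ with $\bra\psi\rho\ket\psi=\xi_k$. By
Eq.~\eqref{eq:dual} we have $q_0\le\xi_{k+1}$, so Lemma~\ref{lem:step} gives
\begin{equation}
 1-\xi_k\ge\Big(1-\frac1{k^2}\Big)(1-q_0)\ge\frac{(k-1)(k+1)}{k^2}\,(1-\xi_{k+1}).
\end{equation}
Multiplying by $k/(k-1)$ yields $U_k\ge U_{k+1}$. As $\xi_k\to\Lambda^2$, the
sequence $U_k$ decreases to $E_G(\psi)$. In particular, $U_k\ge E_G(\psi)$ for all
$k\ge2$. The claims about $L_k$ follow from the second and third facts above.

For the case of equality, let $\ket\psi=\ket{\phi_r}\otimes\ket{0\dots0}$ with
$\ket{\phi_r}=\sum_{i=1}^r\ket{ii}/\sqrt r$, so that $\Lambda^2=1/r$. On
$\ket{\phi_r}^{\otimes k}$ the symmetric projectors of the two parties act in the
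same way, and the reduced state of one party is maximally mixed on
$(\mathbb C^r)^{\otimes k}$. Hence $\Vert F_k\Vert^2=r^{-k}\binom{k+r-1}{k}$. For
any state we have $\ket{F_k}=P_k(\ket\psi\otimes\ket{F_{k-1}})$, so
Eq.~\eqref{eq:dual} implies
\begin{equation}
 \xi_k\ge\Vert F_k\Vert^2/\Vert F_{k-1}\Vert^2 .
 \label{eq:ratio}
\end{equation}
In the present case this ratio is $(k+r-1)/(rk)=\Lambda^2+(1-\Lambda^2)/k$, which
matches the upper bound in Eq.~\eqref{eq:overlap}.
\end{proof}

\section{The third hierarchy for symmetric states: proof of Observation~\ref{obs:sym}}
\label{app:sym}

For a symmetric state, the maximum defining $\Lambda^2$ is attained at a vector
$\ket x^{\otimes n}$~\cite{huebener}. Hence $\zeta_N\ge\Lambda^2$. As in
Eq.~\eqref{eq:dual}, $\zeta_N$ is the maximum of
$\Vert\Pi_N(\ket\psi\otimes\ket\Phi)\Vert^2$ over unit vectors
$\ket\Phi\in\Sym^{N-n}(\mathbb C^d)$. The argument of Eq.~\eqref{eq:complete} then
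gives $\zeta_N\le\Lambda^2\dim\Sym^N/\dim\Sym^{N-n}$, so $\zeta_N\to\Lambda^2$.

We use the following result of Lov\'asz~\cite{lovasz}. The Kneser graph has as
vertices the $n$-element subsets of $\{1,\dots,N+n\}$, and two vertices are
adjacent if they are disjoint. For $N>n$, its adjacency matrix has the eigenvalues
$(-1)^w\binom{N-w}{n-w}$ with $w=0,\dots,n$. The eigenspace for $w=0$ is spanned by
the constant vector. Let $W$ be the adjacency matrix divided by the degree
$\binom Nn$, and let $C$ be the projector onto the constant vector. The moduli of
the eigenvalues decrease with $w$, and the eigenvalue for $w=1$ is negative.
Therefore
\begin{equation}
 W\le C+\theta(\id-C),\qquad
 \theta=\binom{N-2}{n-2}\Big/\binom Nn=\frac{n(n-1)}{N(N-1)}.
 \label{eq:kneser}
\end{equation}

\begin{proof}[Proof of Observation~\ref{obs:sym}]
Let $\ket\Phi\in\Sym^N(\mathbb C^d)$ be a unit eigenvector for $\zeta_N$. For each
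vertex $A$, let $\ket{\chi_A}$ be the state of $N+n$ particles with $\ket\psi$ on
$A$ and $\ket\Phi$ on the complement. Let $m$ be the number of vertices. The matrix
$G_{AB}=\braket{\chi_A}{\chi_B}/m$ is positive semidefinite and has trace one.

For disjoint $A$ and $B$ we have
$\braket{\chi_A}{\chi_B}=\bra\Phi(\ketbra\psi\psi\otimes\id)\ket\Phi=\zeta_N$, so
$\tr(WG)=\zeta_N$. The average of the vectors $\ket{\chi_A}$ is
$\Pi_{N+n}(\ket\psi\otimes\ket\Phi)$, so
$\tr(CG)=\Vert\Pi_{N+n}(\ket\psi\otimes\ket\Phi)\Vert^2\le\zeta_{N+n}$.
Equation~\eqref{eq:kneser} now gives
\begin{equation}
 1-\zeta_N\ge(1-\theta)(1-\zeta_{N+n})=\frac{(N-n)(N+n-1)}{N(N-1)}\,(1-\zeta_{N+n}).
\end{equation}
This says that $\frac{N-1}{N-n}(1-\zeta_N)$ does not increase when $N$ is replaced
by $N+n$. Its limit is $E_G(\psi)$, which proves Eq.~\eqref{eq:sym}.

For $n=2$ and $\ket\psi=\ket{\phi_r}$, the operator defining $\zeta_N$ is
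$Q^\dagger Q/[rN(N-1)]$, where $Q=\sum_{i=1}^ra_i^2$ in terms of bosonic
annihilation operators. For even $N$, the vector $(Q^\dagger)^{N/2}\ket{\rm vac}$
is an eigenvector of $Q^\dagger Q$ with eigenvalue $N(N+r-2)$. Hence
$\zeta_N\ge\frac1r+\frac{1-1/r}{N-1}$, so the upper bound is attained.
\end{proof}

\section{The first hierarchy $\mathfrak H_1$: proof of Observation~\ref{obs:first}}
\label{app:first}

\begin{proof}
The lower bound follows from $P_k\ge\ketbra xx^{\otimes k}$ for product vectors
$\ket x$. For a pure state, Eqs.~\eqref{eq:ratio} and~\eqref{eq:overlap}, together
with $\Vert F_1\Vert^2=\xi_1=1$, give
\begin{equation}
 \Vert F_k\Vert^2\le\prod_{j=1}^k\xi_j\le\prod_{j=1}^k\Big(\Lambda^2+\frac{1-\Lambda^2}{j}\Big).
\end{equation}
For $\ket{\phi_r}$, both ends equal $r^{-k}\binom{k+r-1}{k}$.

For mixed $\rho$, let $\ket\psi$ be a purification with one additional particle.
Optimizing over the state of this particle shows $\Lambda^2(\psi)=M(\rho)$. On
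$\ket\psi^{\otimes k}$, a permutation of the purifying particles acts as the inverse
permutation of all the others, and the latter is absorbed by $P_k$. So
$(P_k\otimes\id)\ket\psi^{\otimes k}$ is already symmetric in the purifying
particles. It thus equals the vector $\ket{F_k}$ of the $(n+1)$-particle state, and
$Z_k=\Vert F_k\Vert^2$. This proves Eq.~\eqref{eq:first}.
Equation~\eqref{eq:firstroot} follows from the inequality between the geometric and
the arithmetic mean.
\end{proof}

\section{Application to operators: proof of Observation~\ref{obs:operators}}
\label{app:operators}

We prove a slightly more general statement. Observation~\ref{obs:operators} is the
case $\ell=\lceil k/2\rceil$ and $t=\lfloor k/2\rfloor+1$, where both numbers are at
least $k/2$.

\medskip
\noindent{\bf Observation~\ref{obs:operators} (general form).} \emph{Let $X\ge0$,
and let $\ell,t\ge1$ be integers with $\ell+t=k+1$. Then}
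\begin{equation}
 M(X)\le\xi_k(X)\le B+\frac{\tr X}{t},\qquad
 B=\Big(1-\frac1\ell\Big)M(X)+\frac{\Vert X\Vert}{\ell}.
\end{equation}

\begin{proof}
The lower bound holds because product states are $k$-extendible. For the upper
bound, take a unit vector $\ket\Phi\in\cS_k$ whose one-copy marginal $\rho$ satisfies
$\mu:=\tr(X\rho)=\xi_k(X)$.

Let $\ket z\in\cH$ be a random vector with independent standard complex Gaussian
entries. It is not a product vector. By Wick's theorem,
\begin{equation}
 \EE\,\ketbra zz^{\otimes m}=\sum_{\pi\in S_m}V_\pi ,
 \label{eq:wick}
\end{equation}
where $V_\pi$ permutes complete copies. All such permutations fix $\ket\Phi$. Define
\begin{equation}
 \ket{v_z}=\frac{(\bra z^{\otimes t-1}\otimes\id)\ket\Phi}{\sqrt{(t-1)!}},\qquad
 \ket{w_z}=(\bra z\otimes\id)\ket{v_z},\qquad
 \ket{u_z}=(\bra zX\otimes\id)\ket{v_z}.
\end{equation}
The vector $\ket{v_z}$ lives on the last $\ell$ copies. Local permutations of these
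copies commute with the contraction and fix $\ket\Phi$, so $\ket{v_z}\in\cS_\ell$.

We need three averages. Write $X_t$ for $X$ acting on copy $t$, and $\rho^{(t)}$ for
the marginal of $\ket\Phi$ on the first $t$ copies. Equation~\eqref{eq:wick} with
$m=t-1$, $t$ and $t+1$ gives
\begin{align}
 \EE\,\Vert v_z\Vert^2&=1,\label{eq:m1}\\
 \EE\,\braket{w_z}{u_z}&=\frac1{(t-1)!}\sum_{\pi\in S_t}\bra\Phi V_\pi X_t\ket\Phi=t\mu,
 \label{eq:m2}\\
 \EE\big[\bra zX\ket z\,\Vert w_z\Vert^2\big]
 &=\frac1{(t-1)!}\sum_{\pi\in S_{t+1}}\tr\big[V_\pi(X\otimes\rho^{(t)})\big]
 =t\,(\tr X+t\mu).\label{eq:m3}
\end{align}
In the last line, the $t!$ permutations that fix the position of $X$ contribute
$\tr X$ each. Each of the other $t\cdot t!$ permutations is a transposition moving
this position, times a permutation absorbed by $\rho^{(t)}$, and contributes $\mu$.

Next we apply Eq.~\eqref{eq:overlap} at level $\ell$, where the case $\ell=1$ is
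trivial. In homogeneous form it states that for all $\ket y\in\cH$ and
$\ket v\in\cS_\ell$,
\begin{equation}
 \big\Vert(\bra y\otimes\id)\ket v\big\Vert^2\le
 \Big[\Big(1-\frac1\ell\Big)\max_x|\braket xy|^2+\frac{\Vert y\Vert^2}{\ell}\Big]\Vert v\Vert^2 ,
 \label{eq:homogeneous}
\end{equation}
with the maximum taken over unit product vectors. Choose $\ket y=X\ket z$. Positivity
of $X$ implies
\begin{equation}
 |\bra xX\ket z|^2\le M(X)\bra zX\ket z,\qquad
 \bra zX^2\ket z\le\Vert X\Vert\,\bra zX\ket z .
\end{equation}
Therefore $\Vert u_z\Vert^2\le B\,\bra zX\ket z\,\Vert v_z\Vert^2$. The
Cauchy--Schwarz inequality and Eqs.~\eqref{eq:m1}--\eqref{eq:m3} now give
\begin{equation}
 t\mu\le\EE\big[\Vert w_z\Vert\,\Vert u_z\Vert\big]
 \le\sqrt B\;\EE\Big[\sqrt{\bra zX\ket z}\,\Vert w_z\Vert\,\Vert v_z\Vert\Big]
 \le\sqrt{B\,t\,(\tr X+t\mu)} .
\end{equation}
Squaring yields $\mu(\mu-B)\le B\,\tr X/t$. If $\mu\le B$ there is nothing left to
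prove. Otherwise we divide by $\mu$ and obtain $\mu-B\le\tr X/t$.
\end{proof}

To see that positivity is needed, we adapt the pair states used for the
Hilbert--Schmidt lower bound in Ref.~\cite{jwx}. On
$\mathbb C^{r+1}\otimes\mathbb C^{r+1}$, with basis labels $0,\dots,r$, let
$X=\ketbra{00}{\phi_r}+\ketbra{\phi_r}{00}$. This operator has trace norm two, and
$M(X)\le2/\sqrt r$. On $\cS_k$ it acts as $k^{-2}(K^\dagger a_0b_0+{\rm h.c.})$, where
$K=\sum_{i=1}^ra_ib_i/\sqrt r$ and $a_i,b_i$ are the annihilation operators of the two
parties. Between the unit vectors
$\ket m\propto(K^\dagger)^m(a_0^\dagger b_0^\dagger)^{k-m}\ket{\rm vac}$ and
$\ket{m+1}$, its matrix element is
\begin{equation}
 \frac{k-m}{k^2}\sqrt{\frac{(m+1)(m+r)}{r}} .
\end{equation}
For $m=\lfloor k/2\rfloor$ this is at least $1/\sqrt{8k}$. The trial vector
$(\ket m+\ket{m+1})/\sqrt2$ then shows $\xi_k(X)-M(X)\ge1/\sqrt{8k}-2/\sqrt r$. Letting
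$r$ grow, we see that Eq.~\eqref{eq:definetti} cannot be strengthened to a two-sided
bound $\Vert\rho-\sigma\Vert=O(1/k)$.

\section{Mixed states: proof of Observation~\ref{obs:definetti} and its consequences}
\label{app:mixed}

\begin{proof}[Proof of Observation~\ref{obs:definetti}]
Let $\sigma$ range over the fully separable states and $X$ over the positive operators
of unit trace. Both sets are compact and convex. By the minimax theorem and
Observation~\ref{obs:operators},
\begin{equation}
 \min_\sigma\lambda_{\max}(\rho-\sigma)
 =\min_\sigma\max_X\tr[X(\rho-\sigma)]
 =\max_X\big[\tr(X\rho)-M(X)\big]
 \le\max_X\big[\xi_k(X)-M(X)\big]\le\frac4k .
\end{equation}
Conversely, by Appendix~\ref{app:main} there is a $k$-extendible state $\rho$ with
$\bra{\phi_r}(\rho-\sigma)\ket{\phi_r}\ge(1-1/r)/k$ for all separable $\sigma$. Since
$r$ is arbitrary, no constant below $1$ is possible.
\end{proof}

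For Eq.~\eqref{eq:trace}, note that $\rho-\sigma\le\rho$ and $\rho-\sigma\le(4/k)\id$.
By Weyl's monotonicity principle, the $i$-th largest eigenvalue of $\rho-\sigma$ is at
most $\min\{\lambda_i(\rho),4/k\}$. As $\rho-\sigma$ is traceless, the trace distance is
the sum of its positive eigenvalues, and the claim follows.

The lower bound in Eq.~\eqref{eq:mixed} holds because fully separable states are
$k$-extendible. For the upper bound, let $\tau$ be a $k$-extendible state with
$F(\rho,\tau)=f_k(\rho)$. Choose a fully separable $\sigma$ with
$\tau\le\sigma+(4/k)\id$. On positive operators, the function $A\mapsto\tr\sqrt A$ is
monotone and satisfies Rotfel'd's inequality
$\tr\sqrt{A+A'}\le\tr\sqrt A+\tr\sqrt{A'}$~\cite{bhatia}. Hence
\begin{equation}
 \sqrt{f_k(\rho)}\le\tr\sqrt{\sqrt\rho\,\sigma\sqrt\rho+\frac4k\,\rho}
 \le\sqrt{F(\rho,\sigma)}+\frac{2}{\sqrt k}\,\tr\sqrt\rho
 \le\sqrt{1-E_G(\rho)}+\frac{2}{\sqrt k}\,\tr\sqrt\rho .
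\end{equation}

\end{document}
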